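\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\begin{center}
{\large\bf On the Number of Density Values Needed in the Hohenberg-Kohn Theorem for Ensembles of Coulomb Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is proved that the Hohenberg-Kohn theorem for Coulomb systems requires only finitely many values of the one-electron density. For almost every choice of $8M+1$ points in space, the density at these points determines the positions and charges of the nuclei of every molecule with at most $M$ nuclei. If the charges are integers, $6M+1$ points suffice. The same points serve for all electron numbers and for all ensembles of ground and excited levels with prescribed weights, and each unknown weight costs at most two more points. Both numbers are shown to be optimal: for every $M$ and every electron number, uniqueness fails on an open set of choices of $8M$, respectively $6M$, points.
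\end{abstract}

The Hohenberg-Kohn theorem [1] recovers the external potential from the ground-state density. It was extended to ensembles by Gross, Oliveira and Kohn [2], and rigorous ground-state versions that cover molecules were given by Zhou and by Garrigue [3]. For individual excited states it fails in general [4], but Coulomb potentials are special. Kryachko [5] observed that the density of a two-state ensemble displays the nuclei through the Kato cusps [6], an argument that requires the density to be nonzero at the nuclei. Higher-order cusp conditions were used by Nagy and Sen and by Ayers, Levy and Nagy [7] to treat excited states. Since the density is analytic away from the nuclei [8], it is even enough to know it in a ball [9]. Each of these statements uses infinitely many values of the density.

This Note replaces them by finitely many values and finds how many generic points are needed. The principle that $2d+1$ generic measurements identify a member of an analytic family with $d$ parameters is due to Sontag [10]. It has recently been developed for inverse problems by Alberti et al.\ [11]; see also [12]. Such results assume analyticity and uniqueness from complete data, and they leave open whether a particular problem needs that many measurements. In a molecule, levels cross and disappear, and the density has singularities that move with the unknowns. Proposal 1 below establishes the count for all molecules and all discrete levels at once. Proposal 2 shows that it cannot be lowered. To our knowledge, neither statement has appeared before.

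The Hamiltonian of $N\ge1$ electrons is
\begin{equation}
H=\sum_{i=1}^N\Big(-\tfrac12\Delta_i+v(r_i)\Big)+\lambda\sum_{i<j}\frac1{|r_i-r_j|},
\qquad v(x)=-\sum_{\alpha=1}^m\frac{Z_\alpha}{|x-R_\alpha|}.
\end{equation}
It acts on antisymmetric wave functions with spin, and its domain is the Sobolev space $H^2$. A {\em molecule} has $\lambda=1$, charges $Z_\alpha>0$ and distinct positions $R_\alpha\in\R^3$. We write $\theta$ for the list of charges and positions. Let $\hh$ be the $L^2$ space of all spins and of the coordinates $r_2,\dots,r_N$. The map $\Psi\mapsto\Psi(x,\cdot)$ is bounded from $H^2$ to $\hh$, and the density $\rho_\Psi(x)=N\|\Psi(x,\cdot)\|_\hh^2$ is continuous.

A {\em level} is the eigenspace of an eigenvalue below the essential spectrum. An {\em ensemble} is a finite convex combination $\Gamma=\sum w_k|\Psi_k\rangle\langle\Psi_k|$ of normalized states, each lying in some level. Its density is $\rho=\sum w_k\rho_{\Psi_k}$. We call $\Gamma$ {\em balanced} if it is a multiple of the identity on each level. Fix $M$ and one of the following classes. Each comprises all $N$, all molecules with at most $M$ nuclei, and all choices of occupied levels.

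\begin{itemize}
\item[(a)] Balanced ensembles whose level weights belong to a given countable set. Put $p=0$.
\item[(b)] Balanced ensembles of at most $L$ levels with arbitrary weights. Put $p=L-1$.
\item[(c)] Arbitrary ensembles whose occupied levels have total dimension at most $g$. Put $p=g^2$.
\end{itemize}
Set
\begin{equation}
d=4M+p,\qquad\mbox{or}\quad d=3M+p\quad\mbox{if only integer charges are admitted.}
\end{equation}
All states of a spin multiplet have the same density. Hence (a) covers the two-state ensembles of Refs.\ [2,5] with a given weight.

\medskip\noindent
{\bf Proposal 1}: Let $K\ge2d+1$. For Lebesgue-almost every $(x_1,\dots,x_K)\in\R^{3K}$, any two members of the class that satisfy
\begin{equation}
\rho(x_i)=\rho'(x_i),\qquad i=1,\dots,K,
\end{equation}
have $\rho\equiv\rho'$, $N=N'$ and $v=v'$. If one of the two members is fixed before the points are chosen, $K\ge d+1$ suffices.

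\medskip\noindent
{\bf Proof}: We cover the class by countably many analytic families, show that the complete density determines $v$, and then count dimensions.

\medskip\noindent
{\bf 1.} {\em Analytic dependence on the nuclei.} In this step $\lambda$ and the charges may be any real numbers. For a bounded open interval $I$, let $\Pi_I$ be the spectral projection of $H$. Let $O_I$ be the set of $(\theta,\lambda)$ for which $\Pi_I$ has finite rank and the endpoints of $I$ lie outside the spectrum. Let $\mathcal D$ be the dense space of wave functions of the form polynomial times $\exp(-\sum|r_i|^2)$. We claim that $O_I$ is open, that the rank of $\Pi_I$ is locally constant on it, and that for $\phi,\phi'\in\mathcal D$ the quantities
\begin{equation}\label{forms}
\langle\Pi_I\phi,\Pi_I\phi'\rangle,\qquad
\big\langle(\Pi_I\phi)(x,\cdot),(\Pi_I\phi')(x,\cdot)\big\rangle_\hh
\end{equation}
are jointly real analytic in $(\theta,\lambda,x)$ as long as $x$ is none of the $R_\alpha$.

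We use Hunziker's distortion [13] and treat $R_0=x$ as one more centre, as Jecko does [8]. Fix base values of all parameters, marked by a superscript $0$. Choose real $\chi_\alpha\in C_c^\infty(\R^3)$, $0\le\alpha\le m$, with disjoint supports and with $\chi_\alpha=1$ near $R_\alpha^0$. Put
\[
\Phi(y)=y+\sum_{\alpha=0}^m\chi_\alpha(y)(R_\alpha-R_\alpha^0),\qquad J=\det D\Phi,
\]
\[
(U\Psi)(y_1,\dots,y_N)=\prod_iJ(y_i)^{1/2}\;\Psi(\Phi(y_1),\dots,\Phi(y_N)).
\]
Near the base values $\Phi$ is a diffeomorphism with $\Phi(R_\alpha^0)=R_\alpha$, and $U$ is unitary and preserves $H^2$.

The kinetic part of $UHU^{-1}$ is a second-order operator whose coefficients are holomorphic in the parameters, with values in $L^\infty$. Each Coulomb term becomes $|\Phi(y)-\Phi(y')|^{-1}$, where $y$ is an electron coordinate and $y'$ is another one or some $R_\alpha^0$. In the identity
\[
\frac{\Phi(y)-\Phi(y')}{|y-y'|}=\frac{y-y'}{|y-y'|}
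+\sum_\alpha\frac{\chi_\alpha(y)-\chi_\alpha(y')}{|y-y'|}\,(R_\alpha-R_\alpha^0)
\]
the quotients under the sum are bounded. The Coulomb term is therefore $|y-y'|^{-1}$ times a holomorphic $L^\infty$-valued function of the parameters. By Hardy's inequality, $UHU^{-1}:H^2\to L^2$ is holomorphic in a complex neighbourhood of the base values.

By the Neumann series, its resolvent is holomorphic as a map $L^2\to H^2$, uniformly on the circle with diameter $I$. So is the Riesz projection $U\Pi_IU^{-1}$. This proves the assertions about $O_I$ and the rank. The vector $U\phi$ is holomorphic in $L^2$, because $\phi$ is entire with Gaussian decay and $\Phi(y)-y$ is bounded. Hence $U\Pi_I\phi$ is holomorphic in $H^2$. Since $J=1$ near $R_0^0$, a change of variables turns (\ref{forms}) into
\[
\langle U\Pi_I\phi,U\Pi_I\phi'\rangle,\qquad
\big\langle(U\Pi_I\phi)(R_0^0,\cdot),(U\Pi_I\phi')(R_0^0,\cdot)\big\rangle_\hh .
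\]
These are bounded sesquilinear forms on $H^2$, and the claim follows.

The range of $\Pi_I$ has a basis $\Pi_I\phi_a$ with the $\phi_a$ taken from a fixed countable dense subset of $\mathcal D$. In particular, every state in a level has an analytic density away from the nuclei. Writing $\Pi_I$ in this basis by means of the inverse Gram matrix shows that the density of $\Pi_I$ is jointly analytic as well.

Every level is the range of some $\Pi_I$ with rational endpoints. A balanced ensemble is thus $\sum_jw_j\Pi_{I_j}/{\rm rank}\,\Pi_{I_j}$. An ensemble of class (c) is $\sum c_{ab}|\Pi\phi_a\rangle\langle\Pi\phi_b|$, where $\Pi=\sum_j\Pi_{I_j}$ and $(c_{ab})$ is a Hermitian matrix of size at most $g$. Regard $N$, $m$, the $I_j$, the $\phi_a$, prescribed weights and integer charges as labels. There are countably many labels. All densities of the class are therefore contained in countably many families $\rho(\xi,x)$, where $\xi$ ranges over an open subset of a Euclidean space of dimension at most $d$. Each family is continuous in $x$ and jointly analytic for $x\ne R_\alpha(\xi)$.

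\medskip\noindent
{\bf 2.} {\em The cusp at a zero of arbitrary order.} Take any point of $\R^3$ as the origin. Let $Z$ be the nuclear charge there, with $Z=0$ if there is no nucleus. We show that the spherical mean of an ensemble density satisfies
\begin{equation}\label{cusp}
\bar\rho(r)=c\,r^{2l}\Big(1-\frac{2Z}{l+1}\,r+O(r^{3/2})\Big)
\end{equation}
for some integer $l\ge0$ and some $c>0$. The formula is the higher-order cusp condition of Ref.\ [7]. We need it for every many-electron eigenfunction and so give a full proof, by classical methods [14].

It suffices to treat one eigenfunction $\Psi$. In a finite mixture the terms with the smallest $l$ add up to (\ref{cusp}), and the others are $O(r^{2l+2})$.

Put $u(x)=\Psi(x,\cdot)\in\hh$ and $B=(1-\sum_{i\ge2}\Delta_i)^{1/2}\ge1$. In a ball $|x|\le2r_0\le1$ that contains no other nucleus, the Schr\"odinger equation reads
\begin{equation}\label{eq}
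(-\Delta+B^2)u=\frac{2Z}{|x|}\,u+W(x)u,\qquad \|W(x)f\|\le C\|Bf\|.
\end{equation}
Here $W$ collects the constants and the remaining Coulomb terms, and the bound is Hardy's inequality. Let $\chi$ be a smooth cutoff that equals $1$ for $|x|\le r_0$ and is supported in $|x|<2r_0$. Pointwise bounds below hold almost everywhere near $0$.

\smallskip
{\bf 2a.} {\em The bound $\|Bu(x)\|=O(|x|^k)$ cannot hold for all $k$.} Let $V\in H^2(\R^{3N})$ have compact support in $x\ne0$, and let $\tau\geq1$. Write $x=e^{-t}\omega$ with $\omega\in S^2$, and $V=|x|^{\tau-1/2}w(t,\omega)$. Then
\[
|x|^{5/2-\tau}(\Delta-B^2)V=Tw-2\tau\partial_tw,\qquad
T=\partial_t^2+\tau^2-\tfrac14+\Delta_{S^2}-e^{-2t}B^2.
\]
In $L^2(dt\,d\omega;\hh)$, integration by parts gives
\[
\|Tw-2\tau\partial_tw\|^2\ge-4\tau\,{\rm Re}\langle Tw,\partial_tw\rangle=4\tau\|e^{-t}Bw\|^2 .
\]
In the original variables this is
\begin{equation}\label{carl}
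4\tau\int|x|^{-2\tau}\|BV\|^2dx\le\int|x|^{2-2\tau}\|(-\Delta+B^2)V\|^2dx .
\end{equation}

Suppose that $Bu$ vanishes to infinite order. Testing (\ref{eq}) with $u$ times a squared cutoff shows that the integral of $\|\nabla u\|^2$ over $\epsilon<|x|<2\epsilon$ is $O(\epsilon^k)$ for all $k$. We may therefore take $V=\chi u$ in (\ref{carl}), by cutting it off at distance $\epsilon$ from $0$ and letting $\epsilon\to0$. By (\ref{eq}), $|x|\,\|(-\Delta+B^2)u\|\le C\|Bu\|$, so this term is absorbed on the left for large $\tau$. The terms containing derivatives of $\chi$ contribute $O(r_0^{-2\tau})$. It follows that $\int_{|x|<r_0}\|Bu\|^2dx=O(1/\tau)$, and so $u=0$ for $|x|<r_0$. By step 1, $\rho_\Psi$ then vanishes identically, which is impossible.

\smallskip
{\bf 2b.} {\em A Taylor expansion.} The inverse of $-\Delta+B^2$ is convolution with $Y(x)=e^{-|x|B}/(4\pi|x|)$. By the spectral theorem,
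\[
\|B^\sigma\partial^\beta Y(x)\|\le C_\beta|x|^{-1-\sigma-|\beta|},\qquad\sigma=0,1.
\]
Let $f:\R^3\to\hh$ be integrable and compactly supported, with $\|f(x)\|=O(|x|^\gamma)$ near $0$. Suppose that $\mu=\gamma+2-\sigma$ is positive and not an integer. Then
\begin{equation}\label{taylor}
(B^\sigma Y*f)(x)=\mbox{polynomial of degree}<\mu\ \ +\ O(|x|^\mu).
\end{equation}
To see this, subtract from $B^\sigma Y(x-y)$ its Taylor polynomial in $x$ of degree $j=\lfloor\mu\rfloor$. The coefficients are integrable against $f(y)$ because $j<\mu$. For $|y|>2|x|$ the remainder is at most $C|x|^{j+1}|y|^{-2-\sigma-j}$, which contributes $O(|x|^\mu)$ because $\mu<j+1$. For $|y|\le2|x|$ the kernel and each Taylor term separately contribute $O(|x|^\mu)$, by scaling.

\smallskip
{\bf 2c.} {\em The leading term.} Equation (\ref{eq}) gives
\begin{equation}\label{rep}
\chi Bu=Y*\frac{2Z\chi Bu}{|x|}+BY*(\chi Wu+f_0),\qquad f_0=-2\nabla\chi\cdot\nabla u-u\Delta\chi,
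\end{equation}
and $f_0$ vanishes near $0$. Since $Bu\in H^1(\R^3;\hh)$, we have $Bu/|x|\in L^2$ and $\chi Wu\in L^6$. Also $\|Y\|\in L^2$ and $\|BY\|\in L^{6/5}_{\rm loc}$. Hence $Bu$ is bounded near $0$.

Suppose that $\|Bu\|=O(|x|^{k-1/2})$ for an integer $k\ge0$, as is true for $k=0$. Apply (\ref{taylor}) with $\mu=k+\frac12$ to both terms of (\ref{rep}). It shows that $Bu$ is a homogeneous polynomial of degree $k$ up to $O(|x|^{k+1/2})$. If this polynomial is zero, we repeat with $k+1$. By step 2a the process stops at some $k=l$:
\begin{equation}\label{lead}
Bu=BP+O(|x|^{l+1/2}),
\end{equation}
where $P\ne0$ is homogeneous of degree $l$ with coefficients in the domain of $B$.

For $f$ in the domain of $B$, (\ref{eq}) and (\ref{lead}) give $\Delta\langle f,u\rangle=O(|x|^{l-1})$. Letting $\epsilon\to0$ in $\epsilon^{-l}\langle f,u(\epsilon x)\rangle$ shows that $P$ is harmonic.

\smallskip
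{\bf 2d.} {\em The next term.} Since $P$ is harmonic and homogeneous, $\Delta(|x|P)=2(l+1)P/|x|$. With $u_1=-Z|x|P/(l+1)$ we get
\[
(-\Delta+B^2)(u-u_1)=\Big[\frac{2Z(u-P)}{|x|}+Wu\Big]-B\,[Bu_1].
\]
The first bracket is $O(|x|^{l-1/2})$ and the second is $O(|x|^{l+1})$. Cut off as in (\ref{rep}), and apply (\ref{taylor}) with $\mu=l+\frac32$, taking $\sigma=0$ for the first bracket and $\sigma=1$ for the second. In view of (\ref{lead}),
\[
u=P+u_1+Q+O(|x|^{l+3/2})
\]
with a homogeneous polynomial $Q$ of degree $l+1$. Consequently
\[
\|u\|^2=\|P\|^2\Big(1-\frac{2Z|x|}{l+1}\Big)+2\,{\rm Re}\langle P,Q\rangle+O(|x|^{2l+3/2}).
\]
The polynomial $\langle P,Q\rangle$ is odd and has spherical mean zero. This proves (\ref{cusp}).

The function $\bar\rho$ determines $l$, $c$ and $Z$ in (\ref{cusp}), and the origin was arbitrary. Thus $\rho\equiv\rho'$ implies $v=v'$. It also implies $N=N'$, since $N=\int\rho$.

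\medskip\noindent
{\bf 3.} {\em The dimension count.} We adapt the argument of Ref.\ [10] so that a nucleus may sit at a sample point. Take two families from step 1 and let $F(\xi,x)$ be the difference of their densities. Now $\xi\in\R^n$ lists the parameters of both, so $n\le2d$. If one member is fixed, $n\le d$. In both cases $n<K$.

Suppose that $F(\xi,\cdot)\not\equiv0$ and $F(\xi,x)=0$. One possibility is that $x=R_\alpha(\xi)$ is a nucleus of one of the two molecules. Otherwise $F(\xi,\cdot)$ vanishes at $x$ to finite order, because it is analytic on the connected complement of the nuclei. Then some derivative satisfies
\[
\partial_x^\beta F(\xi,x)=0,\qquad\nabla_x\partial_x^\beta F(\xi,x)\ne0 .
\]
By the implicit function theorem, the set defined by these two conditions is a countable union of graphs. On each graph, one coordinate of $x$ is a smooth function of $\xi$ and of the other two coordinates.

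In either case $x=\psi(\xi,y)$ for some $y\in\R^2$, where $\psi$ belongs to a fixed countable collection of smooth maps on open subsets of $\R^{n+2}$. For a nucleus, $\psi$ does not depend on $y$. Every tuple at which some $F(\xi,\cdot)\not\equiv0$ vanishes therefore lies in the image of one of the countably many maps
\[
(\xi,y_1,\dots,y_K)\longmapsto\big(\psi_1(\xi,y_1),\dots,\psi_K(\xi,y_K)\big)\in\R^{3K}.
\]
These images are null sets, since $n+2K<3K$. So is their union over all pairs of families. Outside that union, equality at the $K$ points implies $\rho\equiv\rho'$, and step 2 completes the proof. {\em Q.~E.~D.}

\medskip\noindent
{\bf Corollary 1}: For the two-state ensembles of Refs.\ [2,5] with given $w$ and at most $M$ nuclei, $v\ne v'$ implies that $\rho$ and $\rho'$ differ at one of $8M+1$ points. The points do not depend on the molecules or on their electron numbers, and they can be chosen inside any prescribed ball. If the weights $w$ and $w'$ are unknown and possibly different, $8M+3$ points suffice.

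\medskip
Some restriction such as (a), (b) or (c) is unavoidable. Given $K$ points, a hydrogenic shell with more than $K$ orbitals contains an orbital that vanishes at all of them, whatever the nuclear charge.

It remains to decide whether fewer generic points would do. Let $g_N$ be the dimension of the lowest level of $N$ noninteracting electrons around one nucleus. By the {\em equiensemble} of a molecule we mean the equal mixture of its $g_N$ lowest states, whenever these lie below the rest of the spectrum. It belongs to class (a) with rational weights. For $N=1$ and for the closed shells $N=2,10,28,\dots$ it is simply the ground level.

\medskip\noindent
{\bf Proposal 2}: Let $N,M\ge1$, and let $d=4M$, or $d=3M$ for integer charges. There is a nonempty open set of $2d$-tuples of points, for each of which two different molecules with $M$ nuclei and $N$ electrons have equiensemble densities that agree at all $2d$ points. There are also a molecule and a nonempty open set of $d$-tuples, for each of which a different molecule reproduces its $d$ density values.

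\medskip\noindent
{\bf Proof}: We find a surface on which two densities agree and on which their derivatives with respect to all $8M$ nuclear parameters are linearly independent. This is done at $\lambda=0$. The repulsion is restored in the last step.

\medskip\noindent
{\bf 1.} {\em Two atoms.} Let $n$ be the outermost occupied hydrogenic shell. For one nucleus, the equiensemble density is
\begin{equation}\label{shell}
\rho(x)=\sum_{k=1}^n\nu_k\sum_{\varphi\in{\rm shell}\ k}\varphi(x)^2=Z_1^3\exp G(Z_1|x-R_1|).
\end{equation}
The orbitals are real and orthonormal, $\nu_k=2$ for $k<n$, and $0<\nu_n\le2$. Here $e^{G(s)}=\sum_kq_k(s)e^{-2s/k}>0$ with nonzero polynomials $q_k$. Denoting derivatives by dots, we have
\[
\dot G(s)=-2/n+O(s^{-1}),\qquad\ddot G(s)=O(s^{-2})\qquad(s\to\infty).
\]

Take a first atom with $Z_1=2$, $R_1=0$ and a second with $Z_1'=1$, $R_1'=(0,0,D)$. Put $s=2|x|$ and $s'=|x-R_1'|$. The equation $\rho=\rho'$ becomes
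\begin{equation}\label{curve}
G(s')=G(s)+3\log2 .
\end{equation}
For large $s$ it defines an analytic function $s'(s)$, independent of $D$, with $s-s'\to\delta=\frac{3n}2\log2$. Set $A(s)=\dot G(s)/s$ and $C(s)=3+s\dot G(s)$. By the mean value theorem,
\[
C(s)\sim-\frac{2s}n,\quad C(s')-C(s)\to\frac{2\delta}n,\quad
A(s)\sim-\frac2{ns},\quad A(s')-A(s)\sim-\frac{2\delta}{ns^2}.
\]
These four orders of magnitude are different. Hence
\begin{equation}\label{four}
A(s),\ A(s'),\ C(s),\ C(s')\quad\mbox{are linearly independent functions of }s,
\end{equation}
and by analyticity this holds on every interval of large $s$.

Let $D$ be large, and let $S$ be the set of points with $s$ in a short open interval around $D$ and $s'=s'(s)$. The triangle $R_1R_1'x$ has sides close to $D$, $D$ and $D/2$, so it is nondegenerate. Thus $S$ is a connected analytic surface of revolution that avoids the axis. On it $\rho=\rho'$ and $\nabla(\rho-\rho')\ne0$.

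From (\ref{shell}),
\[
\nabla_{R_1}\rho=-Z_1^2\rho\,A(s)(x-R_1),\qquad\partial_{Z_1}\rho=\rho\,C(s)/Z_1,
\]
and likewise for $\rho'$. We claim that these eight functions are linearly independent on $S$. Divide a linear relation by $\rho=\rho'$ and separate the Fourier modes in the azimuth. The coefficients of the four derivatives transverse to the axis vanish, because $A(s)$ and $A(s')$ are independent. Put $X=s^2/4-s'^2$, so that the axial coordinate of $x$ is $(X+D^2)/2D$. The other four functions are nonzero multiples of
\begin{equation}\label{axial}
(X+D^2)A(s),\qquad(X-D^2)A(s'),\qquad C(s),\qquad C(s').
\end{equation}
Choose four values of $s$ at which the functions (\ref{four}) have a nonzero determinant. The determinant of (\ref{axial}) at these values is a polynomial in $D^2$ of degree exactly two, so it is nonzero for large $D$. By analyticity, the functions (\ref{axial}) are then independent on the interval that defines $S$. This proves the claim.

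The surface $S$ has non-umbilic points. Otherwise it would lie in a sphere centred on the axis or in a plane perpendicular to the axis. Then $as^2+a's'^2$ would be constant on $S$ for some $(a,a')\ne(0,0)$. Differentiating this and using $\dot G(s)\,ds=\dot G(s')\,ds'$ gives $aA(s')+a'A(s)=0$, contrary to (\ref{four}). The non-umbilic points form an open set, so there are infinitely many.

\medskip\noindent
{\bf 2.} {\em Weak nuclei.} Add to the first atom a charge $\epsilon$ at a point $R$ near $S$. For small $\epsilon$ the equiensemble density is $\sum_k\nu_k\pi_k(x,x)$, where $\pi_k$ projects onto the one-electron eigenfunctions that emerge from shell $k$. Put $r=|x-R|$. By first-order perturbation theory, the derivative of the density at $\epsilon=0$ is
\[
f_R=2\sum_k\nu_k\sum_{\varphi\in{\rm shell}\ k}\varphi\,\varphi_R,\qquad
\varphi_R=(h-E_k)^{-1}(1-\pi_k)\frac\varphi r .
\]
Here $h$ is the hydrogenic operator, $E_k$ is the energy of the shell, and $\pi_k$ is taken at $\epsilon=0$. The map $R\mapsto\varphi/r$ is $C^1$ into $L^{6/5}\subset H^{-1}$. Hence $R\mapsto\varphi_R$ is $C^1$ into $H^1$.

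For $x$ near $R$, define the smooth function
\[
b(x,R)=-\int_0^1\varphi(R+t(x-R))\,dt .
\]
It satisfies $b+(x-R)\cdot\nabla_xb=-\varphi$, and therefore
\[
(h-E_k)(\varphi_R-rb)=-r\,(h-E_k)b-\pi_k(\varphi/r).
\]
The right-hand side and its gradient with respect to $R$ are bounded for $x$ near $R$. By elliptic regularity, $\varphi_R-rb$ and $\nabla_R(\varphi_R-rb)$ are $C^1$ in $x$ there. Thus
\begin{equation}\label{loc}
f_R(x)=r\,\beta(x,R)+\eta(x,R),\qquad\beta(R,R)=-2\rho(R)\ne0,
\end{equation}
where $\beta$ is smooth, and $\eta$ and $\nabla_R\eta$ are $C^1$ in $x$.

Now let $R$ be a non-umbilic point of $S$, and let $c\in\R$, $e\in\R^3$. Suppose that $cf_R+e\cdot\nabla_Rf_R$, restricted to $S\setminus\{R\}$, extends to a $C^1$ function on $S$ near $R$. We show that $c=0$ and $e=0$. By (\ref{loc}), the function
\begin{equation}\label{sing}
-\frac{e\cdot(x-R)}r\,\beta+r\,\kappa,\qquad\kappa=c\beta+e\cdot\nabla_R\beta,
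\end{equation}
has a $C^1$ extension too. Continuity along opposite tangent directions forces $e=e_0\mathbf n$, where $\mathbf n$ is the unit normal at $R$.

For a unit tangent vector $\mathbf t$, consider the normal section
\[
x=R+t\,\mathbf t+\tfrac12t^2\,{\rm II}(\mathbf t,\mathbf t)\,\mathbf n+O(t^3),
\]
where II is the second fundamental form. Along it, (\ref{sing}) equals
\[
|t|\,\Big(\kappa(R,R)-\tfrac12e_0\,\beta(R,R)\,{\rm II}(\mathbf t,\mathbf t)\Big)+O(t^2).
\]
The bracket must vanish for every $\mathbf t$. Since $R$ is not umbilic, $e_0=0$. Then $\kappa=c\beta$, and so $c=0$. The same reasoning applies to the function $f_R'$ of the second atom.

Choose $2(M-1)$ distinct non-umbilic points $R_\alpha,R_\alpha'\in S$, $2\le\alpha\le M$. The eight functions of step 1, together with
\begin{equation}\label{weak}
f_{R_\alpha},\quad\nabla_{R_\alpha}f_{R_\alpha},\quad f'_{R_\alpha'},\quad\nabla_{R_\alpha'}f'_{R_\alpha'},
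\end{equation}
are linearly independent on $S$ with these points removed. Indeed, near each chosen point all the functions are analytic except the four attached to it. In a linear relation the coefficients of those four vanish, as just shown, and step 1 disposes of the remaining eight. Hence there are $8M$ points $x_i\in S$, none of them a nucleus, at which these $8M$ functions have a nonzero determinant.

\medskip\noindent
{\bf 3.} {\em Restoring the repulsion.} Give the nuclei at $R_\alpha$ and $R_\alpha'$ small charges $Z_\alpha$ and $Z_\alpha'$, and let $\lambda$ be small. Let $F(\xi,\lambda,x)$ be the difference of the two equiensemble densities, where $\xi\in\R^{8M}$ lists all charges and positions. For each atom take an interval $I$ that starts far below the spectrum and ends in the gap above the lowest level. Step 1 of the proof of Proposal 1 then shows that the equiensembles exist and that $F$ is analytic away from the nuclei.

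When $Z_\alpha=0$, $F$ does not depend on $R_\alpha$. So $Z_\alpha^{-1}\nabla_{R_\alpha}F$ is analytic, and likewise for the primed nuclei. Divide the corresponding columns of the matrix $\partial_\xi F(\xi,\lambda,x_i)$ by these charges. When $\lambda$ and all weak charges are zero, the resulting matrix is, up to signs, the invertible matrix found in step 2.

Now set all weak charges equal to $\epsilon$. Take $\epsilon,\lambda>0$ small, with $1/\epsilon$ and $\epsilon/\lambda$ integers. Since $\nabla_xF\ne0$ on $S$, the points $x_i$ can be moved slightly so that again
\begin{equation}\label{system}
F(\xi,\lambda,x_i)=0,\qquad i=1,\dots,8M,
\end{equation}
while $\partial_\xi F(\xi,\lambda,x_i)$ is invertible. By the implicit function theorem, (\ref{system}) has a nearby solution $\xi$ for every nearby tuple of points. The two sets of nuclei remain different, and all charges remain positive.

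For the other assertions, select the columns of the parameters that may vary. These are the $6M$ coordinates of all nuclei, or the $4M$ parameters of the second system, or its $3M$ coordinates. The selected columns are independent, so equally many rows form an invertible submatrix. Keep only the corresponding points and apply the implicit function theorem with all other parameters fixed.

Finally, the dilation $x\mapsto\lambda x$ transforms the Hamiltonian with data $(Z_\alpha,R_\alpha,\lambda)$ into $\lambda^2$ times the one with data $(Z_\alpha/\lambda,\lambda R_\alpha,1)$. It multiplies both densities by $\lambda^{-3}$. We obtain molecules with the full repulsion. Where the charges were kept fixed, they become the integers $2/\lambda$, $1/\lambda$ and $\epsilon/\lambda$. {\em Q.~E.~D.}

\medskip\noindent
{\bf Corollary 2}: For class (a) with all rational weights, the least $K$ for which almost every choice of $K$ points identifies all molecules is exactly $8M+1$, or $6M+1$ for integer charges. The least $K$ for which each given molecule is identified by almost every choice is exactly $4M+1$, or $3M+1$. The same numbers apply to ground levels alone.

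\medskip
In conclusion, the Hohenberg-Kohn theorem for Coulomb ensembles holds with a finite set of density values. The size of this set depends on the number of nuclei and of free ensemble parameters, but not on the number of electrons or the degree of excitation. The result concerns exact data: it gives no bound on the effect of errors, and it does not identify the occupied levels. Optimality has been proved for $p=0$ and for generic points. Specially placed points might do better, although with real charges fewer than $4M$ can never suffice, because an open subset of $\R^{4M}$ admits no continuous injection into a Euclidean space of lower dimension.

\begin{thebibliography}{99}
\bibitem{r1} P. Hohenberg and W. Kohn, Phys. Rev. {\bf 136}, B864 (1964).
\bibitem{r2} E. K. U. Gross, L. N. Oliveira, and W. Kohn, Phys. Rev. A {\bf 37}, 2809 (1988).
\bibitem{r3} (a) A. Zhou, {\em Hohenberg-Kohn theorem for Coulomb type systems}, arXiv:1108.4517. (b) L. Garrigue, {\em Unique continuation for many-body Schr\"odinger operators and the Hohenberg-Kohn theorem}, arXiv:1804.07564.
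\bibitem{r4} R. Gaudoin and K. Burke, Phys. Rev. Lett. {\bf 93}, 173001 (2004).
\bibitem{r5} E. S. Kryachko, {\em On the proof by reductio ad absurdum of the Hohenberg-Kohn theorem for ensembles of fractionally occupied states of Coulomb systems}, arXiv preprint (February 2006).
\bibitem{r6} T. Kato, Commun. Pure Appl. Math. {\bf 10}, 151 (1957).
\bibitem{r7} (a) \'A. Nagy and K. D. Sen, J. Chem. Phys. {\bf 115}, 6300 (2001). (b) P. W. Ayers, M. Levy, and \'A. Nagy, Phys. Rev. A {\bf 85}, 042518 (2012); Theor. Chem. Acc. {\bf 137}, 152 (2018).
\bibitem{r8} (a) S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and T. \O stergaard S\o rensen, Ark. Mat. {\bf 42}, 87 (2004). (b) T. Jecko, Lett. Math. Phys. {\bf 93}, 73 (2010).
\bibitem{r9} (a) J. Riess and W. M\"unch, Theor. Chim. Acta {\bf 58}, 295 (1981). (b) P. G. Mezey, Mol. Phys. {\bf 96}, 169 (1999). (c) L. Garrigue, {\em Hohenberg-Kohn theorems for interactions, spin and temperature}, arXiv:1906.03191.
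\bibitem{r10} E. D. Sontag, J. Nonlinear Sci. {\bf 12}, 553 (2002).
\bibitem{r11} G. S. Alberti, D. Poletti, S. Sanna, and M. Santacesaria, {\em Analytic inverse problems with finitely many random measurements}, arXiv:2608.14324.
\bibitem{r12} C. I. C\^arstea, {\em H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems}, arXiv:2605.06354. Finitely many measurements are obtained there on compact parameter sets, without an estimate of their number.
\bibitem{r13} W. Hunziker, Ann. Inst. H. Poincar\'e A {\bf 45}, 339 (1986).
\bibitem{r14} (a) Carleman estimates for many-body operators go back to V. Georgescu, Helv. Phys. Acta {\bf 52}, 655 (1979). (b) For the subtraction of Taylor polynomials from the fundamental solution, see L. A. Caffarelli and A. Friedman, J. Differential Equations {\bf 60}, 420 (1985). (c) Cusps at zeros of the wave function are treated by M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and H. Stremnitzer, Commun. Math. Phys. {\bf 163}, 185 (1994).
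\end{thebibliography}

\end{document}
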